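# The Torelli theorem for framed bundles in every genus and for every stability parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the moduli space of $\tau$-semistable framed sheaves of rank $r\ge2$ and fixed determinant on a pointed curve $(X,x)$ of genus $g\ge 1$. For every $\tau\in(0,r)$, walls included, we prove that $M$ determines $(X,x)$ and $r$ unless $M$ is a projective space. The exceptions occur only in genus one, and we list them. For $g\ge2$ we determine all isomorphisms between these spaces and all their automorphism groups.

## 1. Introduction

Let $X$ be a smooth connected complex projective curve of genus $g\ge1$. Fix $x\in X$, an integer $r\ge2$ and a line bundle $\xi$ of degree $d$. Put $V=\mathbb C^r$, $G=\mathrm{PGL}(V)$ and $\mathfrak g=\mathfrak{sl}(V)$. Let $V_x$ be the skyscraper sheaf at $x$ with fibre $V$.

A *framed sheaf* is a pair $(E,\varphi)$, where $E$ is a coherent sheaf of rank $r$ and determinant $\xi$, and $\varphi:E\to V_x$ has torsion-free kernel. For $\tau>0$ put
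$$\nu=(d-\tau)/r .$$
The pair is *$\tau$-semistable* if $\varphi\neq0$ and
$$\deg F-\epsilon(F)\,\tau\le \nu\operatorname{rk}F\qquad\text{for all subsheaves } 0\ne F\subsetneq E .$$
Here $\epsilon(F)=0$ if $F\subset\ker\varphi$, and $\epsilon(F)=1$ otherwise. The pair is *$\tau$-stable* if all these inequalities are strict.

Huybrechts and Lehn [HL1, HL2] constructed the projective moduli space $M=M^\tau(X,x,r,\xi)$ as a good quotient. Its points are S-equivalence classes, and its stable locus is a fine moduli space. For $\tau<1$ the sheaf $E$ is locally free and it suffices to test subbundles, so $M$ is the space of framed bundles of [BGM1]. For $\tau\ge1$, sheaves with torsion occur. For $\tau>r$ the space is empty, and for $\tau=r$ the framing is lost under S-equivalence. We therefore assume $0<\tau<r$.

Call $\tau$ a *wall* if $\nu$ is a fraction with denominator at most $r$. There are finitely many walls. They include $1,\dots,r-1$ and depend only on $r$ and $d \bmod r$. The components of their complement are the *chambers*. Write $\tau\sim\tau'$ if $\tau=\tau'$ or if both lie in one chamber.

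### Previous results

* Biswas, Gómez and Muñoz [BGM1] proved that $M$ determines $(X,x)$ and $r$ when $g\ge3$ and $\tau$ is sufficiently small.
* Alfaya and Biswas [AB] proved the same for generic $\tau$ when $g\ge\max\{2+\tau,4\}$. Under these hypotheses they also described the isomorphisms between moduli spaces of framed bundles, and their automorphism groups.

These are the best results I know of. Both proofs use the Torelli theorem for the moduli space of vector bundles. That theorem fails for $g=r=2$ and $d$ even, where the space is $\mathbb P^3$ [NR], and it fails in genus one. For the moduli *stack* of bundles it holds for all $g\ge2$ [ABGM].

### New results

Call the data *exceptional* if $g=1$, $\gcd(r,d)=1$, and $\tau$ is either at most the smallest wall or at least the largest wall. Let $M'=M^{\tau'}(X',x',r',\xi')$ be a second moduli space, with $g'\ge1$, $r'\ge2$ and $0<\tau'<r'$.

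**Theorem A.** *If the data are exceptional, then $M\cong\mathbb P^{r^2-1}$. Otherwise $M$ is not a projective space, and $M\cong M'$ implies $r=r'$ and $(X,x)\cong(X',x')$. In particular, the Torelli theorem holds for all $g\ge2$ and all $\tau\in(0,r)$.*

The following isomorphisms will be called *standard*. We identify spaces with $\tau\sim\tau'$.

1. The action of $G$ on the framing.
2. Transport along an isomorphism $\sigma:(X,x)\to(X',x')$.
3. Tensor product with a line bundle $\eta$, from $M^\tau(\xi)$ to $M^\tau(\xi\otimes\eta^r)$.
4. The duality $\mathbb D:M^\tau(\xi)\to M^{r-\tau}(\xi^{-1})$ constructed in Lemma 2.2.

**Theorem B.** *Let $g\ge2$. Every isomorphism $M\to M'$ is a composition of standard ones. Hence $M\cong M'$ if and only if $r=r'$, $(X,x)\cong(X',x')$, and either*

* *$d'\equiv d \pmod r$ and $\tau'\sim\tau$, or*
* *$d'\equiv -d\pmod r$ and $\tau'\sim r-\tau$.*

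*Here $\sim$ refers to the walls for $d'$.*

Let $\Gamma$ be the group of transformations $E\mapsto\sigma_*E\otimes\eta$, where $\sigma\in\operatorname{Aut}(X,x)$ and $\sigma_*\xi\otimes\eta^r\cong\xi$. It is an extension of $\operatorname{Aut}(X,x)$ by $J(X)[r]$.

**Corollary C.** *Let $g\ge2$. Then $\operatorname{Aut}(M)=G\times\Gamma$, except when $r\ge3$, $r\mid 2d$ and $\tau=r/2$. In that case $G\times\Gamma$ has index two in $\operatorname{Aut}(M)$.*

The duality does not appear in [AB], where only locally free sheaves are considered. It does not preserve local freeness, and it has to be included for the projective moduli spaces. Remark 7.1 covers the locally free locus. In genus one we prove only Theorem A and do not classify the isomorphisms.

### Method

As in [BGM1], we recover the $G$-action from vector fields. We then use the Hitchin system on the cotangent bundle of the framed space itself, which is twisted by $K_X(x)$ [Ma, BLP]. The ideas of recovering a curve from the Hitchin discriminant, and a bundle from a cotangent space, come from [HR, BGM2]. The pole at $x$ supplies the positivity that those arguments lack in low genus.

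An open subset is called *big* if its complement has codimension at least two.

## 2. Framed sheaves

Write $\bar E=E/\text{torsion}$. The *type* of $(E,\varphi)$ is $(t,c)$, where $t$ is the length of the torsion of $E$ and $c=\dim\operatorname{coker}\varphi$. The torsion embeds in $V_x$, so $E\cong\bar E\oplus\mathbb C_x^t$. We have
$$\mu(\bar E)=\frac{d-t}{r},\qquad \mu(\ker\varphi)=\frac{d-r+c}{r}.\tag{1}$$

**Lemma 2.1.** *A framed sheaf is $\tau$-semistable if and only if*
$$\mu_{\max}(\ker\varphi)\le\nu\le\mu_{\min}(\bar E).$$
*It is $\tau$-stable if and only if both inequalities are strict.*

*Proof.* The conditions with $\epsilon(F)=0$ amount to the first inequality, which also forces $\varphi\neq0$. The inequality $\deg F-\tau\le\nu\operatorname{rk}F$ is equivalent to $\deg(E/F)\ge\nu\operatorname{rk}(E/F)$. It is required when $\epsilon(F)=1$. When $\epsilon(F)=0$ it follows, strictly, from the first inequality. Imposing it on all quotients of $E$ gives the second inequality. ∎

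Let $\mathcal F=\mathcal F(\xi)$ be the stack of all framed sheaves, and let $\mathcal F_{t,c}$ be the stratum of type $(t,c)$.

**Lemma 2.2.** *There is an isomorphism $\mathbb D:\mathcal F(\xi)\to\mathcal F(\xi^{-1})$, written $(E,\varphi)\mapsto(E^\dagger,\varphi^\dagger)$, such that*
$$\ker\varphi^\dagger=\bar E^*(-x),\qquad \overline{E^\dagger}=(\ker\varphi)^*(-x).$$
*It exchanges the types $(t,c)$ and $(c,t)$, and it carries $\tau$-(semi)stability to $(r-\tau)$-(semi)stability. On $\mathcal F_{0,0}$ it is $(E,\varphi)\mapsto(E^*,{}^t\varphi^{-1})$. It intertwines the actions of $\gamma$ and ${}^t\gamma^{-1}$ for $\gamma\in \mathrm{GL}(V)$.*

*Proof.* In a family, the complex $C=[E\to V_x]$ in degrees $0,1$ is perfect, so its derived dual $C^\vee$ commutes with base change. On each fibre, $C\cong\ker\varphi\oplus(\operatorname{coker}\varphi)[-1]$. Therefore
$$C^\vee\cong(\ker\varphi)^*\oplus\mathcal Ext^1(\operatorname{coker}\varphi,\mathcal O_X)$$
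is a sheaf on each fibre. It follows that $C^\vee$ is a sheaf, flat over the base.

Put $E^\dagger=C^\vee(-x)$. Its determinant is $\xi^{-1}$. Dualizing the triangle $V_x[-1]\to C\to E$ and twisting gives a triangle
$$E^\vee(-x)\to E^\dagger\to V^*_x .$$
Let $\varphi^\dagger$ be the second map, with $V^*$ identified with $V$. Then $[E^\dagger\to V_x]\cong E^\vee(-x)$. This computes the kernel and cokernel of $\varphi^\dagger$, and shows that the construction is an involution.

The statement on stability follows from Lemma 2.1, since $\nu$ is replaced by $-\nu-1$. The last two statements follow directly from the construction. ∎

**Lemma 2.3.** *Each nonempty $\mathcal F_{t,c}$ is irreducible. For its general member, $\bar E$ and $\ker\varphi$ are semistable, and they are stable if $g\ge2$. The stack $\mathcal F$ is irreducible and normal. Hence $M$ is a normal variety.*

*Proof.* An object of $\mathcal F_{t,c}$ is given by an arbitrary bundle $\bar E$ of determinant $\xi(-tx)$ and a linear map $\bar E_x\oplus\mathbb C^t\to V$ of rank $r-c$ that is injective on $\mathbb C^t$. These data form an irreducible family, and the assertion on $\bar E$ follows. Duality gives the assertion on $\ker\varphi$.

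Varying $\varphi$ shows that $\mathcal F_{t,c}$ lies in the closure of $\mathcal F_{t,0}$. In particular $\mathcal F_{0,t}$ lies in the closure of $\mathcal F_{0,0}$, and by duality so does $\mathcal F_{t,0}$. Thus $\mathcal F$ is irreducible, and the strata with $t,c>0$ have codimension at least two.

The stack is smooth where $t=0$, being a vector bundle over the stack of bundles there. By duality it is smooth where $c=0$.

Finally, let $S$ be a smooth affine chart of the stack of coherent sheaves of determinant $\xi$. Choose a locally free resolution $0\to P_1\to P_0\to E\to0$ on $X\times S$. Then $\mathcal F$ is locally cut out of $\operatorname{Hom}(P_0|_x,V)$ by $r\operatorname{rk}P_1$ equations. By irreducibility it has the expected dimension $\dim S+r^2$. So it is a local complete intersection, and Serre's criterion gives normality. ∎

**Proof of Theorem A in the exceptional case.** By duality we may assume that $\tau$ is at most the smallest wall. Let $E$ be the unique stable bundle of rank $r$ and determinant $\xi$ [At]. Its proper subsheaves have slope less than $d/r$, hence at most $\nu$. So $(E,\varphi)$ is $\tau$-semistable for every $\varphi\ne0$, and it is $\tau$-stable for invertible $\varphi$.

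By Lemma 2.3, the resulting morphism $\mathbb P(\operatorname{Hom}(E_x,V))\to M$ is birational. A nonconstant morphism from a projective space is finite. Since $M$ is normal, the morphism is an isomorphism. ∎

From now on the data are not exceptional.

## 3. Two codimension estimates

Let $\mathcal B$ be the stack of bundles of rank $r$ and determinant $\xi$, with scalar automorphisms divided out. It is smooth and irreducible of dimension $(r^2-1)(g-1)$.

Consider a Harder–Narasimhan stratum with quotients $Q_1,\dots,Q_l$ of ranks $r_i$, degrees $d_i$ and decreasing slopes. It is irreducible, and by [AtB] its codimension is
$$\sum_{i<j}\bigl(\delta_{ij}+r_ir_j(g-1)\bigr),\qquad \delta_{ij}=d_ir_j-d_jr_i\ge1.\tag{2}$$

Let $U\subset M$ be the open set of stable objects of type $(0,0)$. By Lemma 2.1, it is a $G$-torsor over the open substack
$$\mathcal B^\tau=\{E:\mu_{\max}(E)-1<\nu<\mu_{\min}(E)\}.$$
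So $U$ is smooth of dimension $(r^2-1)g$, and the stabilizer of $(E,\varphi)\in U$ is $\operatorname{Aut}(E)/\mathbb C^*$. Every semistable bundle lies in $\mathcal B^\tau$. The corresponding open set $U^{ss}\subset U$ is independent of $\tau$.

**Lemma 3.1.** *The substack $\mathcal B^\tau$ is big in $\mathcal B$. The set*
$$U_0=\{p\in M:\dim G_p<r\}$$
*is a big open subset of $U$.*

*Proof.* By (2), an unstable stratum has codimension one only if $g=1$, $l=2$ and $\delta_{12}=1$. In that case $\gcd(r,d)=1$, and $d_2/r_2<d/r<d_1/r_1$ are consecutive among the fractions with denominator at most $r$. So the smallest wall is at $\nu=d_2/r_2$, and the largest is at $\nu=d_1/r_1-1$. Since the data are not exceptional, the stratum lies in $\mathcal B^\tau$. Moreover $r\ge3$, since for $r=2$ there is only one wall. This proves the first assertion.

A strictly semistable object is S-equivalent to one with a direct summand $(F,0)$, where $F\ne0$. Hence every point of $M\setminus U$ has a representative of type different from $(0,0)$. If $c>0$, the elements of $\mathrm{GL}(V)$ fixing $\operatorname{im}\varphi$ pointwise give a subgroup of $G_p$ of dimension $rc\ge r$. The case $t>0$ is dual. Thus $U_0\subset U$.

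It remains to check that $\dim\operatorname{End}E\le r$ outside codimension two.

Suppose $g\ge2$. Unstable bundles have codimension at least two, and strictly semistable ones have codimension at least $(r-1)(g-1)$. This leaves only $g=r=2$. There a semistable bundle has $\dim\operatorname{End}E\le2$, apart from the finitely many bundles $\eta\oplus\eta$.

Suppose $g=1$. A Fourier–Mukai transform identifies semistable bundles with torsion sheaves of length $\gcd(r,d)$ [At, HP]. Non-cyclic torsion sheaves, like non-regular matrices, occur in codimension three. For the others, $\dim\operatorname{End}E=\gcd(r,d)\le r$. On the unstable divisor, if there is one, $E=Q_1\oplus Q_2$ and $\dim\operatorname{End}E=3\le r$. ∎

**Lemma 3.2.** *Assume $(g,r)\ne(1,2)$. Let $Z\subset\mathcal B$ be irreducible and locally closed. Suppose that $a=h^0(\mathcal End\,E(-x))$ is constant and positive on $Z$. Then $\operatorname{codim}Z\ge a+2$.*

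*Proof.* After shrinking, $Z$ lies in an unstable stratum. Let $\kappa$ be its codimension in that stratum. For a general $E\in Z$ and $i<j$, put
$$W_{ij}=\mathcal Hom(Q_j,Q_i)(-x),\qquad e_{ij}=\delta_{ij}+r_ir_j(g-1)-h^0(W_{ij}).$$
The other graded pieces of $\mathcal End\,E(-x)$ are semistable of negative slope. Hence $a\le\sum h^0(W_{ij})$, and
$$\operatorname{codim}Z-a\ \ge\ \kappa+\sum_{i<j}e_{ij}.$$
We use two facts.

(i) *We have $e_{ij}\ge r_ir_j(g-1)$, with strict inequality unless $W_{ij}$ is trivial.* Indeed $W=W_{ij}$ is semistable and $\delta_{ij}=\deg W+\operatorname{rk}W$. If $\deg W<0$, then $h^0(W)=0<\delta_{ij}$. If $\deg W=0$, then $h^0(W)\le\operatorname{rk}W$, with equality only for trivial $W$. If $0<\mu(W)\le2g-2$, Clifford's theorem [BGN] gives $h^0(W)\le\frac12\deg W+\operatorname{rk}W$. For larger slopes, use Riemann–Roch.

(ii) *If $W_{ij}$ has degree zero and a nonzero section, then $\kappa\ge1$.* Indeed, twist $Q_i$ by $\eta^{r_j}$ and $Q_j$ by $\eta^{-r_i}$, for general $\eta\in J(X)$. This preserves the determinant and removes all sections of $W_{ij}$.

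If $g\ge2$, these facts give $\kappa+e_{12}\ge2$.

Now let $g=1$ and $r\ge3$. If $l\ge3$, the bundles $W_{12},W_{23},W_{13}$ cannot all have degree zero. So either all three are nontrivial, or one is trivial and another is not. In both cases (i) and (ii) suffice.

Let $l=2$. Since $a>0$, we have $\deg W_{12}\ge0$. If this degree is positive, then $e_{12}=r_1r_2\ge2$. If it is zero and $W_{12}$ is nontrivial, use (i) and (ii).

Finally suppose that $W_{12}$ is trivial. Then each $\mathcal End\,Q_i$ is trivial, being a direct summand of $\mathcal End\,W_{12}$. Hence $E\cong\eta(x)^{\oplus r_1}\oplus\eta^{\oplus r_2}$, with finitely many choices of $\eta$. Since $\dim\mathcal B=0$, we get
$$\operatorname{codim}Z-a=\dim\operatorname{End}E-1-r_1r_2=r_1^2+r_2^2-1\ge2. \qquad∎$$

## 4. Functions on the cotangent bundle

Assume $(g,r)\neq(1,2)$ until Lemma 4.3. Fix a big $G$-invariant open subset $U_1\subset U$. It lies over a big open substack $\mathcal B_1\subset\mathcal B$.

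Put $L=K_X(x)$, and identify $L_x$ with $\mathbb C$ by the residue. Since $\deg L=2g-1$, the bundle $L^i$ is globally generated for $i\ge2$, and $L^r$ is very ample.

The tangent space of $U$ at $(E,\varphi)$ is $H^1(\mathcal End_0E(-x))$. So the cotangent space is $H^0(\mathcal End_0E\otimes L)$. Up to a fixed sign, the moment map of the $G$-action is [Ma]
$$m:T^*U_1\to\mathfrak g,\qquad m(E,\varphi,\theta)=\varphi\,\theta(x)\,\varphi^{-1}.$$

Let $B=\bigoplus_{i=2}^rB_i$, where $B_i=H^0(L^i)$. We regard $s\in B$ as the polynomial $\lambda^r+s_2\lambda^{r-2}+\dots+s_r$, and write $s(y)$ for its specialization at $y\in X$. Its zero scheme in $\operatorname{Tot}(L)$ is the spectral curve $\pi:Y_s\to X$. The characteristic polynomial of $\theta$ defines a map $h:T^*U_1\to B$.

We recall the spectral correspondence [BNR]. For integral $Y_s$, put
$$P_s=\{N\in\operatorname{Pic}Y_s:\det\pi_*N\cong\xi\}.$$
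This has pure dimension $p_a(Y_s)-g$. The map $N\mapsto(\pi_*N,\lambda)$ embeds $P_s$ into the set of isomorphism classes of pairs $(E,\theta)$ with characteristic polynomial $s$. These pairs have only scalar automorphisms, and the correspondence works in families.

If $Y_s$ is smooth, the correspondence is bijective. In that case $P_s$ is a torsor under the Prym variety, whose dual is $J(Y_s)/\pi^*J(X)$. The Prym variety is connected because $\pi^*$ is injective, as follows from $\pi_*\mathcal O=\bigoplus_{i=0}^{r-1}L^{-i}$.

Let $P_s^1\subset P_s$ be the open subset where $\pi_*N\in\mathcal B_1$. Put
$$I=\{(s,p):Y_s\text{ is singular at }p\},$$
and let $\Delta\subset B$ be the image of $I$.

**Lemma 4.1.**

(a) *The variety $I$ is smooth and irreducible, $\Delta$ is an irreducible hypersurface, and $I\to\Delta$ is proper and generically finite.*

(b) *For general $s\in B$, the set $P_s^1$ is big in $P_s$. For all $s$ in a big open subset of $B$, the curve $Y_s$ is integral and $P_s^1\ne\emptyset$.*

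*Proof.* (a) Let $r\ge3$. Singularity at a given point imposes three independent affine-linear conditions on $s$. Indeed, $s_{r-1}$ controls the derivative in $\lambda$, while $s_r$ controls the value and the derivative along $X$. So $I$ is an affine bundle over $\operatorname{Tot}(L)$. For $r=2$, it is the bundle over $X$ with fibres $H^0(L^2(-2y))$.

In both cases $\dim I=\dim B-1$. The map $I\to B$ is proper because the spectral curves are finite over $X$. Take $b\in B_r$ with one double zero and all other zeros simple. The curve $\lambda^r+b=0$ has exactly one singular point, which proves (a).

(b) The curve just constructed is integral, by Eisenstein's criterion at a simple zero of $b$. Spectral curves are connected, so the smooth ones are integral too. Hence the integral curves form a big open subset of $B$.

Over this subset the $P_s$ form an equidimensional family. Its total dimension is
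$$\dim B+p_a(Y_s)-g=(r^2-1)(2g-1)=:n .$$
Let $Z\subset\mathcal B\setminus\mathcal B_1$ be irreducible and locally closed, with $a=h^0(\mathcal End\,E(-x))$ constant on $Z$. By Riemann–Roch and Serre duality, $h^0(\mathcal End_0E\otimes L)=(r^2-1)g+a$. So the pairs $(E,\theta)$ over $Z$ form a family of dimension $n-\operatorname{codim}Z+a$.

This is at most $n-2$: by bigness if $a=0$, and by Lemma 3.2 if $a>0$. Both assertions follow. ∎

Define
$$S=\{(s,A)\in B\times\mathfrak g:\ s(x)=\det(\lambda-A)\}.$$
Splitting the evaluation maps $B_i\to\mathbb C$ at $x$ gives an isomorphism
$$S\cong\mathfrak g\times\bigoplus_{i=2}^rH^0(L^i(-x)).\tag{3}$$

**Proposition 4.2.** *The map $(h,m):T^*U_1\to S$ induces an isomorphism $\mathbb C[S]\cong\mathcal O(T^*U_1)$. Consequently*
$$H^0(U_1,T_{U_1})=\mathfrak g\qquad\text{and}\qquad \mathcal O(T^*U_1)^G=\mathbb C[B].$$

*Proof.* Let $\tilde B\subset S$ be the set of pairs $(s,A)$ with $Y_s$ smooth and $A=\operatorname{diag}(a_1,\dots,a_r)$. By (3), it is open in an affine space. The family of spectral curves over $\tilde B$ has sections $y_i=(x,a_i)$.

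*Step 1. For $i\ne j$, the class $y_i-y_j$ is not a torsion section of the relative Jacobian.*

This section vanishes at the point $(\lambda^r+b,0)\in\tilde B$, where $b$ has simple zeros and one of them is $x$. The torsion subschemes of an abelian scheme are finite étale over the base. So a torsion section that vanishes at one point vanishes identically. This is impossible, since distinct points on a curve of positive genus are not linearly equivalent.

*Step 2. At a very general point of $\tilde B$, we have $\mathcal O(\sum\chi_iy_i)\notin\pi^*J(X)$ for every nonzero $\chi\in\mathbb Z^r$ with $\sum\chi_i=0$.*

If this bundle equals $\pi^*\eta$, taking norms gives $\eta^r\cong\mathcal O$. Thus $r\sum\chi_iy_i$ is principal, which is a closed condition on $\tilde B$. Suppose it held identically. Choose $i,j$ with $\chi_i\ne\chi_j$, interchange $a_i$ and $a_j$, and subtract. Then $r(\chi_i-\chi_j)(y_i-y_j)$ would be identically principal, contrary to Step 1.

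*Step 3. A very general fibre of $(h,m)$ is irreducible and has only constant functions.*

After conjugation, the fibre lies over a very general point of $\tilde B$. For $E=\pi_*N$, the eigenlines of $\theta(x)$ are the $N_{y_i}$. The framing must send them to the coordinate axes of $V$. So the fibre is a torsor over $P_s^1$ under the diagonal torus of $G$.

Since $P_s^1$ is big in $P_s$, the ring of functions on this torsor is
$$\bigoplus_{\sum\chi_i=0}H^0\Bigl(P_s,\ \bigotimes_i\mathcal N_{y_i}^{\chi_i}\Bigr),$$
where $\mathcal N$ is a Poincaré bundle. The line bundle indexed by $\chi$ is algebraically trivial. Up to sign, its class in $J(Y_s)/\pi^*J(X)$ is $\sum\chi_iy_i$. For $\chi\ne0$ it is nontrivial by Step 2, so it has no sections.

*Step 4. Conclusion.*

By Step 3, every function on $T^*U_1$ is the pullback of a rational function on $S$. If $N\in P_s^1$, then $\theta(x)$ is a cyclic matrix. So the image of $(h,m)$ contains every $(s,A)\in S$ with $P_s^1\neq\emptyset$ and $A$ cyclic.

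Since $S\to B$ is flat and non-cyclic matrices have codimension three, Lemma 4.1(b) shows that the image contains a big open subset of $S$. The rational function therefore has no polar divisor, and is regular.

Vector fields on $U_1$ are the functions of weight one for the scaling of $\theta$. In (3), $\mathfrak g$ has weight one and the other factors have weights $i\ge2$. This gives the first consequence. The second holds because $\mathbb C[\mathfrak g]^G$ is freely generated by the coefficients of the characteristic polynomial. ∎

**Lemma 4.3.** *If $(g,r)=(1,2)$ and $d$ is even, then also $H^0(U,T_U)=\mathfrak g$.*

*Proof.* We may assume $\xi=\mathcal O$. Write $X$ as $w^2=\prod_{i=1}^3(u-e_i)$, with $x$ at infinity. Then $L\cong\mathcal O(x)$, $B=\langle1,u\rangle$ and $U=U^{ss}$. We repeat the preceding proof with $U_1=U$. Three inputs have to be checked.

*The sets $P_s^1$.* For nonconstant $s$ the curve $Y_s$ is integral, and for general $s$ it is smooth. A line subbundle $\eta\subset E$ of positive degree is preserved by every $\theta$, because $H^0(\eta^{-2}(x))=0$. Hence $P_s^1=P_s$ for all nonconstant $s$.

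*The image of $(h,m)$.* It contains every $(s,A)$ with $s$ nonconstant. For constant $s$, take $E=\eta\oplus\eta^{-1}$ with $\deg\eta=0$ and $\eta^2\not\cong\mathcal O$. Take $\theta$ upper triangular, with constant diagonal entries and a nonzero off-diagonal entry in $H^0(\eta^2(x))$. This realizes every constant $s$, with $\theta(x)$ nonzero and nilpotent. So the image contains the big open set $\{A\ne0\}$.

*Step 1.* The spectral curve $\lambda^2=z^2u-1$ maps, by $v=\lambda w$, to the genus one curve
$$C_z:\ v^2=(z^2u-1)\prod_{i=1}^3(u-e_i).$$
The points $y_1,y_2$ go to the two points at infinity, where $v/u^2=\pm z$. The projective curves $C_z$ form a smooth family near $z=0$, and these two sections meet exactly at $z=0$. As in Step 1, their difference is not torsion. Hence neither is $y_1-y_2$. ∎

## 5. Reconstruction and the proof of Theorem A

**Proposition 5.1.** *Suppose $r=r'$, $g=g'$ and $(g,r)\ne(1,2)$. Let $\Psi:U_1\to U_1'$ be a $G$-equivariant isomorphism between big invariant open subsets of $U$ and $U'$.*

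(a) *The map $\Psi$ determines an isomorphism $\sigma:(X,x)\to(X',x')$.*

(b) *If $g\ge2$, then $\Psi$ is transport along $\sigma$ followed by tensor product with a line bundle.*

*Proof of (a).* The cotangent lift $\tilde\Psi$ satisfies $m'\tilde\Psi=m$. By Proposition 4.2, it induces an isomorphism $f:B\to B'$ with $h'\tilde\Psi=fh$. Compatibility with the moment maps gives
$$f(s)(x')=s(x).\tag{4}$$
The map $f$ respects the weights $2,\dots,r$. Since $B_r$ has the largest weight, there is a linear isomorphism $\Lambda:B_r\to B_r'$ such that
$$f(s+b)=f(s)+\Lambda b\qquad(s\in B,\ b\in B_r).\tag{5}$$

We claim that $f(\Delta)=\Delta'$. Let $s\in\Delta$ be general. By Lemma 4.1, the curve $Y_s$ is integral and singular, and there exists $N\in P_s^1$. The generalized Jacobian of $Y_s$ contains a copy of $\mathbb G_a$ or $\mathbb G_m$. The orbit of $N$ under this subgroup stays in $P_s$, since $\operatorname{Pic}X$ contains no rational curve.

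Choose framings over a dense open subset of that orbit. We obtain a rational curve in $h^{-1}(s)$, not necessarily complete, that is not contained in a $G$-orbit. If $Y_{f(s)}$ were smooth, then $h'^{-1}(f(s))$ would be a $G$-torsor over an open subset of an abelian variety, and would contain no such curve. So $f(\Delta)\subset\Delta'$, and equality follows by symmetry.

Now $\Delta\cap B_r$ consists of the sections with a multiple zero. It is the cone over the dual variety of $X$ in the embedding given by $L^r$. The map $\Lambda$ carries it onto $\Delta'\cap B'_r$. By projective biduality there is a unique isomorphism $\sigma:X\to X'$ such that
$$\Lambda H_y=H'_{\sigma(y)},\qquad\text{where } H_y=H^0(L^r(-y)).$$
By (4), $\Lambda H_x=H'_{x'}$. Hence $\sigma(x)=x'$.

*Proof of (b).* Identify $(X',x')$ with $(X,x)$ by $\sigma$, so that $\Lambda H_y=H_y$ for all $y$.

*Step 1. For every $y\in X$, the polynomial $s(y)$ has a multiple root if and only if $f(s)(y)$ does.*

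Let $(s,p)\in I$ be general, with $p$ lying over $y$. Differentiate the equation of $Y_s$ along $I$. By generic smoothness, $T_s\Delta$ is the hyperplane of variations of $s$ that vanish at $p$. Therefore $T_s\Delta\cap B_r=H_y$.

By (5), it follows that $T_{f(s)}\Delta\cap B_r=H_y$. Since $f(s)$ is also general in $\Delta$, the curve $Y_{f(s)}$ is singular over $y$. By (5) again, $f(s+b)(y)$ has a multiple root for every $b\in H_y$.

The triples $(s,p,b)$ form a vector bundle over the irreducible variety $I$, and the last condition is closed. So it holds for all such triples. Finally, since $L^r$ is very ample, any element of $B$ with a multiple root at $y$ can be made singular over $y$ by adding an element of $H_y$. This proves one implication. The other follows by symmetry.

*Step 2. For general $E$, the bundle $\mathcal End_0E\otimes L$ is globally generated.*

First, a general stable $E$ satisfies $E\not\cong E\otimes\eta$ for every nontrivial line bundle $\eta$. Indeed, such an isomorphism forces $\eta$ to have finite order $k>1$ dividing $r$. It makes $E$ the direct image of a stable bundle of rank $r/k$ on the associated étale cyclic cover. Those bundles depend on $r^2(g-1)/k+1<r^2(g-1)+1$ parameters. Their locus is invariant under tensor product with line bundles, so it is a proper subset for each determinant.

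For such a general $E$, stability gives $H^0(\mathcal End_0E(y-x))=0$ for every $y$, including $y=x$. By Serre duality, $H^1(\mathcal End_0E\otimes L(-y))=0$, as required.

*Step 3. Recovering $\mathcal End_0E$.*

Let $(E,\varphi)$ be general, with image $(E',\varphi')$. Both bundles are stable and satisfy Step 2. The cotangent lift is a linear isomorphism
$$\psi:H^0(\mathcal End_0E\otimes L)\to H^0(\mathcal End_0E'\otimes L).$$
By Step 1, for each $y$ it matches the two cones
$$D_y=\{\theta:\theta(y)\text{ has a multiple eigenvalue}\}.$$

The translations preserving the discriminant cone in $\mathfrak{sl}_r$ form a proper, conjugation-invariant linear subspace, which is therefore zero. Evaluation at $y$ is surjective. So the translations preserving $D_y$ are exactly the sections vanishing at $y$.

Thus $\psi$ matches the kernels of evaluation at every point. It therefore descends to an isomorphism of vector bundles
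$$\beta:\mathcal End_0E\to\mathcal End_0E'.$$

*Step 4. Recovering the framed bundle.*

Extend $\beta$ to $\mathcal End\,E$ by the identity on scalars. Since $m'\tilde\Psi=m$, the map $\beta_x$ is conjugation by $\varphi'^{-1}\varphi$. Hence the section $(a,b)\mapsto\beta(ab)-\beta(a)\beta(b)$ of
$$\mathcal Hom(\mathcal End\,E\otimes\mathcal End\,E,\ \mathcal End\,E')$$
vanishes at $x$. This bundle is semistable of degree zero, so the section is zero.

Thus $\beta$ is an isomorphism of algebras. By the Skolem–Noether theorem, it is induced by an isomorphism $E\otimes\eta\to E'$. At $x$ this isomorphism is proportional to $\varphi'^{-1}\varphi$. So $(E',\varphi')\cong(E,\varphi)\otimes\eta$.

There are only finitely many $\eta$ with $\xi\otimes\eta^r\cong\xi'$. One of them works on a dense subset of $U_1$, hence on all of $U_1$. ∎

**Proof of Theorem A.** The exceptional case was treated in Section 2. In the other cases, the composite
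$$\mathfrak g\to H^0(M,T_M)\hookrightarrow H^0(U,T_U)$$
is an isomorphism, by Proposition 4.2 and Lemma 4.3. So $h^0(T_M)=r^2-1\le\dim M$, and $M$ is not a projective space.

Let $\Psi:M\to M'$ be an isomorphism. Then the data for $M'$ are not exceptional either. Comparing vector fields gives $r=r'$, and comparing dimensions gives $g=g'$.

The induced automorphism of $\mathfrak g$ integrates to an automorphism $\alpha$ of $G$ with $\Psi(\gamma p)=\alpha(\gamma)\Psi(p)$. The group $\operatorname{Aut}G$ is generated by inner automorphisms and $\gamma\mapsto{}^t\gamma^{-1}$. After composing with an element of $G$, and possibly with $\mathbb D$, we may assume that $\Psi$ is equivariant.

Then $\Psi(U_0)=U_0'$. If $(g,r)\ne(1,2)$, Lemma 3.1 and Proposition 5.1(a) finish the proof.

If $(g,r)=(1,2)$, we may take both determinants trivial. The S-equivalence class of $E$ defines a morphism $U_0\to X/\{\pm1\}=\mathbb P^1$. By Atiyah's classification, each fibre is a single orbit. Away from the four branch points, $E=\eta\oplus\eta^{-1}$ and the stabilizer is $\mathbb G_m$. At the branch points, $E$ is a nonsplit self-extension of $\eta$ and the stabilizer is $\mathbb G_a$.

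Since $\mathbb C(U_0)^G=\mathbb C(\mathbb P^1)$, the map $\Psi$ induces an isomorphism of the two projective lines. This isomorphism matches the branch points, so $X\cong X'$. A translation then matches $x$ with $x'$. ∎

## 6. Recovering the stability parameter

In this section $g\ge2$, and $X,x,r,\xi$ are fixed. All the spaces $M^\tau$ contain $U^{ss}$. Call a morphism between two of them *natural* if it is the identity on $U^{ss}$.

If a framed sheaf is semistable for both parameters, a natural morphism sends its class to its class. This holds because $\mathcal F$ is irreducible and the target is separated.

**Lemma 6.1.** *Let $\rho,\rho'\in(j-1,j)$ for an integer $j$, with $\rho$ not a wall. If a natural morphism $\Psi:M^\rho\to M^{\rho'}$ exists, then every $\rho$-stable framed sheaf is $\rho'$-semistable.*

*Proof.* We may take $\rho'$ rational. Put $\nu'=(d-\rho')/r$, and let $O\subset M^\rho$ be the open set of $\rho'$-semistable objects.

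First, $O$ is big. By (1), a $\rho$-stable object satisfies $t<\rho<r-c$, and hence $t<\rho'<r-c$. It therefore lies in $O$ whenever $\bar E$ and $\ker\varphi$ are semistable. On the open stratum this fails only in codimension at least two, by (2). On every other stratum it holds generically, by Lemma 2.3.

Next we construct theta divisors. Let $F$ be a bundle of slope $g-1-\nu'$. Let $V\otimes F_x\to Q$ be a linear quotient of dimension $\rho'\operatorname{rk}F=\chi(E\otimes F)$. Define
$$\Theta=\{(E,\varphi): H^0(E\otimes F)\to Q\text{ is not injective}\}\subset\mathcal F .$$
In a family, represent $R\Gamma(E\otimes F)$ locally by a complex of vector bundles $K^0\to K^1$. Then $\Theta$ is the zero set of the single function $\det(K^0\to K^1\oplus Q)$.

Outside $\Theta$ we have
$$H^0(\ker\varphi\otimes F)=0=H^1(E\otimes F).\tag{6}$$
By Riemann–Roch and Lemma 2.1, condition (6) implies $\rho'$-semistability.

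Conversely, every $\rho'$-semistable object lies outside some $\Theta$. To see this, use Faltings' theorem [Fa]: for every semistable bundle $W$ there is a bundle $F_W\ne0$ with $H^*(W\otimes F_W)=0$.

If $\mu(W)\le\nu'$, take a full-rank subsheaf of a direct sum of copies of $F_W$. This gives a bundle $F$ of slope $g-1-\nu'$, of any sufficiently divisible rank, with $H^0(W\otimes F)=0$. If $\mu(W)\ge\nu'$, enlarging such a direct sum instead gives $H^1(W\otimes F)=0$.

Apply this to the Harder–Narasimhan quotients of $\ker\varphi$ and $\bar E$. The vanishing conditions are open, and bundles of a given rank and degree form an irreducible stack. So a single $F$ satisfies (6). For a general $Q$, the object then lies outside $\Theta$.

Now suppose that $p\in M^\rho\setminus O$. Choose $\Theta$ avoiding the polystable representative of $\Psi(p)$. Let $\Theta'\subset M^{\rho'}$ be the image of the $\rho'$-semistable part of $\Theta$. Since $M^{\rho'}$ is a good quotient, $\Theta'$ is closed and does not contain $\Psi(p)$.

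On the fine moduli space $M^\rho$, the set $\Theta$ contains $p$ and is locally defined by one equation. Since $O$ is big, $p$ lies in the closure of $\Theta\cap O$. But $\Psi(\Theta\cap O)\subset\Theta'$. Hence $\Psi(p)\in\Theta'$, a contradiction. ∎

**Lemma 6.2.** *Let $\omega$ be a wall that is not an integer. Some framed sheaf is stable for parameters slightly below $\omega$ and is not semistable for any parameter above $\omega$. The same holds with "below" and "above" interchanged.*

*Proof.* Write $\nu_0=(d-\omega)/r=e/k$ in lowest terms, so that $k<r$. Put $t=\min(k,\lfloor\omega\rfloor)$. Then $0<\omega-t<r-k$.

Take a stable bundle $F$ of rank $k$ and degree $e$. Take a semistable bundle $W$ of rank $r-k$ with $\det F\otimes\det W\cong\xi(-tx)$. Then
$$\mu(W)=\nu_0+\frac{\omega-t}{r-k}\in(\nu_0,\nu_0+1).$$
By Riemann–Roch there is a nonsplit extension $0\to F\to E_0\to W\to0$. Frame $E=E_0\oplus\mathbb C_x^t$ by the composite
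$$E\to W_x\oplus\mathbb C^t\hookrightarrow V,$$
which is possible because $t\le k$.

The kernel of the framing is an extension of $W(-x)$ by $F$. So $\mu_{\max}(\ker\varphi)=\nu_0$. A stable quotient of $E_0$ of slope at most $\nu_0$ would receive no nonzero map from $W$. Then $F$ would map isomorphically onto it, splitting the extension. So $\mu_{\min}(E_0)>\nu_0$.

Lemma 2.1 now gives the first assertion, and duality gives the second. ∎

**Proposition 6.3.** *Let $\tau<\tau'$. A natural isomorphism $\Psi:M^\tau\to M^{\tau'}$ exists if and only if $\tau\sim\tau'$, or $r=2$ and $\tau<1<\tau'$. In the latter case it is a composition of standard isomorphisms.*

*Proof.* For $r=2$ the only wall is $1$. The isomorphism $E^*\otimes\xi\cong E$ shows that $\mathbb D$, followed by tensor product with $\xi$, acts on $U^{ss}$ as a fixed element of $G$. This proves existence and the last assertion.

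Conversely, suppose that $\Psi$ exists, that $[\tau,\tau']$ contains a wall, and that we are not in the case $r=2$, $\tau<1<\tau'$. We derive a contradiction.

For an integer $0<j<r$, write $V=V_1\oplus V_2$ with $\dim V_1=j$. By Lemma 2.3 for the type $(0,r-j)$, there is an exact sequence
$$0\to H\to E\xrightarrow{\ \varphi_1\ }(V_1)_x\to0\tag{7}$$
in which $H$ and $E$ are stable bundles.

*Case 1: $\tau$ or $\tau'$ is an integer.* By duality, assume $\tau'=j$. Fix $H$ and vary the class of (7) in $\mathbb P(\operatorname{Ext}^1)=\mathbb P^{jr-1}$. On a dense open subset, the objects $(E,\varphi_1)$ are $\tau$-stable and $j$-semistable. They are pairwise non-isomorphic, since $H$ is simple. For the parameter $j$ they are all S-equivalent to the split extension. So $\Psi$ is not injective.

*Case 2: $\tau<j<\tau'$ for an integer $j$, and $r\ge3$.* By duality, assume $r-j\ge2$. Complete $\varphi_1$ to an isomorphism $(\varphi_1,\varphi_2):E_x\to V_1\oplus V_2$. Consider the curve
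$$z\mapsto(E,(\varphi_1,z\varphi_2))\cong(E,(z^{-1}\varphi_1,\varphi_2))\in U^{ss},\qquad z\in\mathbb C^*.$$
Its limit in $M^\tau$ at $z=0$ is $(E,\varphi_1)$, which does not depend on $\varphi_2$.

To find its limit in $M^{\tau'}$, use the flat family $H+zE[z]\subset E[z]$ with the framing $(z^{-1}\varphi_1,\varphi_2)$. Its special fibre is
$$(H,\varphi_2|_H)\oplus((V_1)_x,\mathrm{id}).$$
This object has kernel $E(-x)$ and torsion-free quotient $H$, so it is $\tau'$-stable.

Replace $\varphi_2$ by $\gamma\varphi_2$, with $\gamma\in\mathrm{GL}(V_2)$ not a scalar. Since $H$ is simple, this changes the isomorphism class of the special fibre. So $\Psi$ would take two values at $(E,\varphi_1)$.

*Case 3: $[\tau,\tau']$ contains no integer.* Let $\omega$ be the smallest wall in $[\tau,\tau']$.

If $\omega<\tau'$, take $\rho$ slightly below $\omega$. Every $\rho$-stable object is $\tau$-semistable. So there is a natural morphism $M^\rho\to M^\tau\cong M^{\tau'}$, which contradicts Lemmas 6.1 and 6.2.

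If $\omega=\tau'$, take $\rho$ slightly above $\omega$. The natural morphism $M^\rho\to M^{\tau'}\cong M^\tau$ gives the same contradiction. ∎

## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** As in the proof of Theorem A, compose the given isomorphism with standard ones to make it equivariant. It then carries $U_0$ onto $U'_0$. By Proposition 5.1(b), composing with a transport and a tensor product turns it into a natural isomorphism. By Proposition 6.3, this is a composition of standard isomorphisms.

The numerical criterion follows, since every line bundle of degree divisible by $r$ has an $r$-th root. ∎

**Proof of Corollary C.** The action on vector fields gives a homomorphism $\operatorname{Aut}(M)\to\operatorname{Out}(G)$. Its kernel is the product of $G$ and the group of equivariant automorphisms.

By Proposition 5.1(b), every equivariant automorphism comes from a pair $(\sigma,\eta)\in\Gamma$. This pair is unique. Indeed, Proposition 5.1(a) recovers $\sigma$, and a general bundle is not fixed by any nontrivial $\eta$. So the kernel is $G\times\Gamma$.

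The group $\operatorname{Out}(G)$ is trivial for $r=2$ and has order two for $r\ge3$. In the latter case the homomorphism is surjective exactly when there is an equivariant isomorphism $M^\tau(\xi)\to M^{r-\tau}(\xi^{-1})$. By Propositions 5.1 and 6.3, this means that $r\mid2d$ and $\tau\sim r-\tau$.

When $r\mid 2d$, the value $\tau=r/2$ is a wall, since there $\nu\in\frac12\mathbb Z$. So $\tau\sim r-\tau$ holds exactly for $\tau=r/2$. ∎

**Remark 7.1.** For $g\ge2$, the reconstruction does not depend on the compactification. Let $N$ be an irreducible $G$-variety containing $U^{ss}$ as an invariant open subset. Assume that stabilizers have dimension at least $r$ along every divisor of $N$ contained in $N\setminus U^{ss}$. The locus in $M$ of locally free framed sheaves is an example.

Proposition 4.2 gives $H^0(N,T_N)=\mathfrak g$. So an isomorphism between two such varieties is equivariant up to $\operatorname{Aut}G$. By Lemma 3.1, it restricts to an isomorphism between big invariant open subsets of $U^{ss}$ and $U'^{ss}$. By Proposition 5.1, the pointed curves are isomorphic, and on these open subsets the map is a composition of standard isomorphisms.

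## References

[AB] D. Alfaya, I. Biswas, *Automorphism group of a moduli space of framed bundles over a curve*, Geom. Dedicata 211 (2021), 71–104; arXiv:1802.01867.

[ABGM] D. Alfaya, I. Biswas, T. L. Gómez, S. Mukhopadhyay, *Torelli theorem for moduli stacks of vector bundles and principal G-bundles*, J. Geom. Phys. (2025), 105350; arXiv:2310.07666.

[At] M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. 7 (1957).

[AtB] M. F. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A 308 (1983).

[BGM1] I. Biswas, T. L. Gómez, V. Muñoz, *Torelli theorem for the moduli space of framed bundles*, Math. Proc. Cambridge Philos. Soc. 148 (2010); arXiv:0808.1996.

[BGM2] I. Biswas, T. L. Gómez, V. Muñoz, *Automorphisms of moduli spaces of vector bundles over a curve*, Expo. Math. 31 (2013); arXiv:1202.2961.

[BGN] L. Brambila-Paz, I. Grzegorczyk, P. E. Newstead, *Geography of Brill–Noether loci for small slopes*, J. Algebraic Geom. 6 (1997).

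[BLP] I. Biswas, M. Logares, A. Peón-Nieto, *Moduli spaces of framed G-Higgs bundles and symplectic geometry*, Comm. Math. Phys. 376 (2020).

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. 398 (1989).

[Fa] G. Faltings, *Stable G-bundles and projective connections*, J. Algebraic Geom. 2 (1993).

[HL1] D. Huybrechts, M. Lehn, *Stable pairs on curves and surfaces*, J. Algebraic Geom. 4 (1995); arXiv:alg-geom/9211001.

[HL2] D. Huybrechts, M. Lehn, *Framed modules and their moduli*, Internat. J. Math. 6 (1995).

[HP] G. Hein, D. Ploog, *Fourier–Mukai transforms and stable bundles on elliptic curves*, Beiträge Algebra Geom. 46 (2005).

[HR] J.-M. Hwang, S. Ramanan, *Hecke curves and Hitchin discriminant*, Ann. Sci. École Norm. Sup. 37 (2004).

[Ma] E. Markman, *Spectral curves and integrable systems*, Compositio Math. 93 (1994).

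[NR] M. S. Narasimhan, S. Ramanan, *Moduli of vector bundles on a compact Riemann surface*, Ann. of Math. 89 (1969).
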